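\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\me}{\mathbb{E}}
\newcommand{\mmp}{\mathbb{P}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\eee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\fp}{\operatorname{fp}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Complete asymptotic expansions for local large deviations\\ of decoupled random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\hat N(t)$ count the points of a decoupled standard random walk with generic step $\xi\ge0$ that fall in $[0,t]$. Buraczewski, Iksanov and Marynych gave two terms of the expansion of $\log\mmp\{\hat N(t)=m\}$ in the large deviation regime and left further terms open. We obtain the expansion to all orders for steps with all moments finite that satisfy Cram\'er's condition on the characteristic function or are arithmetic and aperiodic. The six nonvanishing terms are explicit, so the probability itself is determined up to a factor $1+O(t^{-1/2})$. For an arbitrary step of finite mean we obtain, throughout the Cram\'er range, an expansion with remainder $o(t)$, and we show that this remainder is optimal. It follows that the earlier two-term formula for overcrowding holds if, and only if, $\me[\xi\log^+\xi]<\infty$. We also find the second term for regularly varying tails.
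\end{abstract}

\section{Introduction}

Let $\xi$ be a nonnegative random variable with a nondegenerate distribution, and let $S_n=\xi_1+\ldots+\xi_n$ be the sum of $n$ independent copies of $\xi$. A {\it decoupled standard random walk} \cite{AIK} is a sequence $(\hat S_n)_{n\ge1}$ of independent random variables in which $\hat S_n$ is distributed as $S_n$. The associated {\it decoupled renewal process} is $\hat N(t):=\#\{n\ge1:\hat S_n\le t\}$, $t\ge0$. We assume throughout that $\mu:=\me[\xi]<\infty$, so that $\hat N(t)$ is typically close to $t/\mu$.

The model comes from determinantal point processes. Let $\Theta_\rho$, $\rho>0$, be the determinantal process on $\mathbb C$ with the Mittag-Leffler kernel; $\Theta_2$ is the infinite Ginibre ensemble. The number $\Theta_\rho(D_r)$ of its atoms in the disk $D_r=\{|z|<r\}$ is distributed as $\hat N(r^\rho)$, where $\xi$ has the gamma distribution with parameters $2/\rho$ and $1$; see \cite{Kostlan,Adhikari} and \cite[Section 1]{BIM}.

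We are interested in $\mmp\{\hat N(t)=m\}$ when $m\approx bt/\mu$ with $b>0$, $b\neq1$. For the Ginibre ensemble the leading term of its logarithm is due to Shirai \cite{Shirai}. For general steps, Theorems 4 and 5 of Buraczewski, Iksanov and Marynych \cite{BIM} state that
\begin{equation}\label{eq:old}
-\log\mmp\{\hat N(t)=\lfloor bt/\mu\rfloor\}=C(b)t^2+\frac{|b-1|}{2\mu}\,t\log t+O(t),\quad t\to\infty,
\end{equation}
for nonlattice $\xi$ with unbounded support. For $b<1$ they assume that $\mu/b$ lies in the Cram\'er range, and for $b>1$ they assume no moments beyond the first. The problem of finding more terms is left open there. The subsequent papers on decoupled walks \cite{DFI,IKW} deal with functional limit theorems and first passage times.

More is known for the solvable ensembles. Forrester \cite{Forrester} found four terms for the Ginibre hole probability, which corresponds to $b=0$. Charlier \cite{Charlier} reached the constant term for the Mittag-Leffler ensembles, and Noda \cite{Noda} did so for general radial potentials. Fenzl and Lambert \cite{FL} obtained precise asymptotics for deviations of order $t^{1/2}$. The work closest to ours is that of Kopelevitch \cite{Kop}, who estimated the probability that an atypically large fraction of the eigenvalues of a finite Ginibre matrix lies outside a disk. This corresponds to exponential $\xi$ and $b<1$, and integer partitions already appear in his analysis. In view of \cite{Charlier,Kop}, we do not claim novelty for the terms up to the constant in that special case.

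Our first purpose is to find what can be said with no regularity assumption on $\xi$. We obtain an expansion with remainder $o(t)$, for lattice and nonlattice steps alike, and prove that no better remainder is available under the assumptions of \cite{BIM}. The expansion also shows that \eqref{eq:old} needs an additional hypothesis when $b>1$. Our second purpose is to solve the problem of further terms: under the classical conditions for Edgeworth expansions we find all of them. Finally, we add a second term to the result of \cite{BIM} on regularly varying tails. The results of \cite{BIM} on infinite means, and on semi-exponential tails with $b<1$, are not addressed.

We use several known ideas. The comparison with the most likely configuration of indicators comes from \cite{Shirai,BIM}, and the combination of tilting with Edgeworth expansions from \cite{BR}. Splitting a sum into zones and applying the Euler--Maclaurin formula is the method used for hole probabilities in \cite{Charlier}. Lemma \ref{lem:near} is in the spirit of Jain and Pruitt \cite{JP}. The published results on which the proofs rely are listed in the Appendix.

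\section{Main results}

\subsection{Local large deviations without regularity assumptions}

Put $K(\theta):=\log\me[\eee^{\theta\xi}]$ and $B:=\sup\{\theta:K(\theta)<\infty\}\in[0,\infty]$. The function $K'$ maps $(-\infty,B)$ increasingly onto $(a,A)$, where $a:=\operatorname{ess\,inf}\xi$ and $A:=K'(B-)\ge\mu$. Put
$$\cY:=(1/A,1/\mu)\cup(1/\mu,1/a),\qquad 1/0:=\infty.$$
The first interval is empty if $B=0$. For $x\in\cY$ let $\theta(x)$ solve $K'(\theta)=1/x$, put $\theta(1/\mu):=0$ and
$$G(x):=\theta(x)-xK(\theta(x)).$$
Thus $G(x)=xI(1/x)$, where $I$ is the Cram\'er rate function. The function $G$ is convex, and $G'(x)=-K(\theta(x))$.

Let $h$ be the largest number such that $\xi$ is concentrated on a translate of $h\mz$, and $d$ the largest number such that $\xi$ is concentrated on $d\mz$. Either is set to $0$ if there is no such positive number. If $d>0$, then $\hat N$ is constant on each interval $[kd,(k+1)d)$. In that case we agree, without loss of generality, that $t\in d(\mz+1/2)$. Put
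$$\omega(\theta):=\begin{cases}\theta,&h=0,\\ (2/h)\sinh(h\theta/2),&h>0,\end{cases}\qquad V(x):=2\pi xK''(\theta(x))\,\omega(\theta(x))^2.$$
For a positive integer $m$ put
$$y:=(m+1/2)/t,\qquad \tau:=\operatorname{sign}(y-1/\mu),$$
and let $\Delta$ be the interval between $1/\mu$ and $y$, of length $|\Delta|$. Unless stated otherwise, {\it all asymptotic relations refer to $t\to\infty$ and are uniform in $m$ such that $y$ stays in a fixed compact subset of $\cY$.}

\begin{theorem}\label{thm:three}
For every nondegenerate $\xi\ge0$ with finite mean,
\begin{equation}\label{eq:three}
-\log\mmp\{\hat N(t)=m\}=t^2\int_\Delta G(x)\dd x+\frac t2\int_\Delta\log^+(tV(x))\dd x+o(t).
\end{equation}
Put $R(t):=-\log\mmp\{\hat N(t)=m\}-t^2\int_\Delta G(x)\dd x-\frac12|\Delta|\,t\log t$.

{\rm(a)} If $\me[\xi\log^+\xi]<\infty$, then $\log V$ is integrable on $\Delta$ and
\begin{equation}\label{eq:linear}
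R(t)=\frac t2\int_\Delta\log V(x)\dd x+o(t).
\end{equation}

{\rm(b)} If $\me[\xi\log^+\xi]=\infty$, then $R(t)=o(t\log t)$ and $R(t)/t\to-\infty$.
\end{theorem}

\begin{remark}
If $m=\lfloor bt/\mu\rfloor$, replacing $y$ with $b/\mu$ changes the first two terms by $O(t)$. Hence, for $b/\mu\in\cY$, relation \eqref{eq:old} holds if, and only if, $\me[\xi\log^+\xi]<\infty$. In particular, this condition has to be added to the second claim of Theorem 5 in \cite{BIM}. The argument indicated there relies on Cram\'er's moderate deviation theorem, which needs exponential moments on both sides.

For example, let $\mmp\{\xi>z\}\sim z^{-1}(\log z)^{-2}$. Then $\mu-K'(\theta)\sim1/\log(1/|\theta|)$ as $\theta\to0-$, and $\log V(1/\mu+u)\sim-1/(\mu^2u)$ as $u\to0+$. By \eqref{eq:three}, $R(t)\sim-(2\mu^2)^{-1}t\log\log t$.
\end{remark}

Even for nonlattice steps with very light tails, nothing can be added to \eqref{eq:linear}.

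\begin{proposition}\label{prop:optimal}
Let $b>0$, $b\ne1$, and let $r$ be a positive function with $\lim_{t\to\infty}r(t)=0$. There is a nonlattice $\xi$ with unbounded support, $\mu=1$, $a=0$ and $A=B=\infty$ such that, for $m=\lfloor bt\rfloor$, the remainder in \eqref{eq:linear} is not $O(t\,r(t))$.
\end{proposition}

\begin{remark}
The restriction $y>1/A$ cannot be dropped either. Let $\xi$ have a density proportional to $\eee^{-z-\sqrt z}$, so that $B=1$ and $A<\infty$, and let $b/\mu<1/A$. The distribution tilted by $\eee^{\xi}$ has mean $A$ and all moments. Hence $\mmp\{S_n>t\}=\eee^{-nI(t/n)}O(t^{-p})$ for every $p$, uniformly for $n/t$ in compact subsets of $(0,1/A)$. By Lemma 1 of \cite{BIM} and Chernoff's bound for the other $n$, the left-hand side of \eqref{eq:old} exceeds $C(b)t^2$ by more than any multiple of $t\log t$. We do not treat the endpoints $1/A$ and $1/a$ of $\cY$.
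\end{remark}

\subsection{Expansions to all orders}

We first identify the factor that Lemma 1 of \cite{BIM} bounds by $\eee^{O(t)}$. Put $p_n:=\mmp\{S_n\le t\}$,
$$Z:=\frac{\mmp\{\hat N(t)=m\}}{\prod_{n\le m}p_n\prod_{n>m}(1-p_n)},\qquad q:=\eee^{-|K(\theta(y))|},\qquad \cE(q):=\prod_{k\ge1}(1-q^k).$$
On the event $\{\hat N(t)=m\}$ we have $\{n:\hat S_n\le t\}=\{m+1-i+\lambda_i:1\le i\le m\}$ for a unique integer partition $\lambda=(\lambda_1\ge\ldots\ge\lambda_m\ge0)$. Write $|\lambda|:=\sum_i\lambda_i$.

\begin{proposition}\label{prop:Z}
For every nondegenerate $\xi\ge0$ with finite mean, $1\le Z=O(1)$. If $h=d$, in particular if $\xi$ is nonlattice, then $Z\sim1/\cE(q)$. Moreover, in this case the total variation distance between the conditional distribution of $\lambda$ given $\hat N(t)=m$ and the distribution $\cE(q)q^{|\lambda|}$ on all partitions tends to $0$.
\end{proposition}

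Now assume that all moments of $\xi$ are finite, which is automatic if $\tau=-1$. Let $\sigma^2$ and $\kappa_3$ be the second and third cumulants of $\xi$, and put
$$\gamma:=\frac{\sigma}{\mu^{3/2}},\qquad\beta_1:=\frac{\sigma^2}{\mu^2},\qquad\beta_2:=\frac{\kappa_3}{\mu\sigma^2},\qquad\varrho:=\tau\Big(\beta_1-\frac{\beta_2}2\Big).$$
With the right-hand side evaluated at $\theta(x)$, put
\begin{equation}\label{eq:g1}
g_1(x):=-\frac1x\bigg(\frac{K^{(4)}}{8(K'')^2}-\frac{5(K''')^2}{24(K'')^3}-\frac{\omega'K'''}{2\omega(K'')^2}-\frac{(\omega'/\omega)^2-h^2/8}{K''}\bigg).
\end{equation}
This function has a double pole at $1/\mu$. We write $\fp\int_\Delta g$ for the Hadamard finite part. It is the constant term in the expansion, in powers of $u$ and $\log u$ as $u\to0+$, of the integral of $g$ over $\{x\in\Delta:|x-1/\mu|>u\}$.

Let $\phi$ be the standard normal density, $\bar\Phi(v):=\int_v^\infty\phi(z)\dd z$ and $f_0:=-\log\bar\Phi$. With $\tilde f_0(v):=f_0(v)-v^2/2-\log(v\sqrt{2\pi})$, define the absolute constants
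$$J_0:=\int_{-\infty}^0f_0(v)\dd v+\int_0^\infty\tilde f_0(v)\dd v,\qquad J_1:=\int_{-\infty}^0vf_0(v)\dd v+\int_0^\infty\Big(v\tilde f_0(v)-\frac v{1+v^2}\Big)\dd v.$$

\begin{theorem}\label{thm:all}
Assume that all moments of $\xi$ are finite and that either
$$\limsup_{|w|\to\infty}\big|\me[\eee^{\ii w\xi}]\big|<1\qquad\text{or}\qquad h=d>0.$$
There are constants $a_j,b_j$, depending only on $\tau$ and the distribution of $\xi$, and continuous functions $c_j$ on $\cY$ such that, for every integer $M\ge0$,
\begin{multline}\label{eq:all}
-\log\mmp\{\hat N(t)=m\}=t^2\int_\Delta G(x)\dd x+\frac{|\Delta|}2\,t\log t+\frac t2\int_\Delta\log V(x)\dd x+\gamma J_0\,t^{1/2}\\+\frac\varrho2\log t+c_0(y)+\sum_{j=1}^M\frac{a_jt^{1/2}+b_j\log t+c_j(y)}{t^j}+O(t^{-M-1/2}).
\end{multline}
The constant term is
$$c_0(y)=\log\big(q^{1/24}\cE(q)\big)+\fp\int_\Delta g_1(x)\dd x-\varrho\log\gamma-\tau\,\frac{2(3\beta_1-\beta_2)(1-2J_1)+\beta_2\log2\pi}{12}.$$
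\end{theorem}

Note that $q^{1/24}\cE(q)$ is the Dedekind eta function. By Proposition \ref{prop:optimal}, Cram\'er's condition cannot be weakened to $h=0$. By Theorem \ref{thm:three}(b), the moment assumption cannot simply be omitted.

\begin{example}
Let $\xi$ have the gamma distribution with parameters $2/\rho$ and $1$. Then $\mu=2/\rho$, $\gamma=\beta_1=\rho/2$, $\beta_2=\rho$ and $\varrho=0$. With $z=\mu x$,
$$\theta(x)=1-z,\quad G(x)=1-z+z\log z,\quad V(x)=\frac{2\pi(1-z)^2}z,\quad g_1(x)=\frac1{12z}+\frac1{(1-z)^2}.$$
Put $t=r^\rho$, $b=(2m+1)/(\rho t)$ and $q=\min(b,1/b)^{2/\rho}$. Locally uniformly in $b\in(0,1)\cup(1,\infty)$,
\begin{align*}
-\log\mmp\{\Theta_\rho(D_r)=m\}=\frac\rho2\bigg[&\frac{|2b^2\log b-(b-1)(3b-1)|}4\,t^2+\frac{|b-1|}2\,t\log t\\
&+\Big(|b-1|\Big(\log|b-1|+\frac{\log2\pi-1}2\Big)-\frac{b|\log b|}2\Big)t+J_0t^{1/2}\\
&+\frac{|\log b|}{12}-\frac1{|b-1|}-\operatorname{sign}(b-1)\,\frac{1-2J_1+\log2\pi}6\bigg]\\
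&\hspace{-1cm}+\log\big(q^{1/24}\cE(q)\big)+O(t^{-1/2}).
\end{align*}
The constant $J_0$ is the one that occurs in Forrester's formula for the hole probability.
\end{example}

\subsection{Regularly varying tails}

For heavy tails and $b<1$ the factor $Z$ is no longer bounded, and it contributes to the linear term. The next result adds this term to Theorem 2 of \cite{BIM}.

\begin{theorem}\label{thm:regular}
Assume that $t\mapsto\mmp\{\xi>t\}$ is regularly varying of index $-\alpha<-1$. Put $f(s):=\int_0^1\log\big(\eee^s+z(1-z)^{-\alpha}\big)\dd z$. Then, uniformly for $b=\mu m/t$ in compact subsets of $(0,1)$,
$$-\log\mmp\{\hat N(t)=m\}=\frac{(1-b)t}\mu\log\frac\mu{t\,\mmp\{\xi>t\}}+\frac t\mu\sup_{s\in\mr}\,(bs-f(s))+o(t).$$
\end{theorem}

\section{Proofs}

\subsection{A change of measure}

The letters $c$ and $C$ denote positive constants whose values may vary, and $t$ is large. We may assume that $\tau$ is fixed. Put
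$$P_n:=p_n,\ \ \cN:=\{1,\ldots,m\}\ \text{ if }\tau=1,\qquad P_n:=1-p_n,\ \ \cN:=\{m+1,m+2,\ldots\}\ \text{ if }\tau=-1,$$
and $\ell_n:=-\log P_n$. Given $n$, write $x=n/t$ and $\theta=\theta(x)$.

Under $\mmp_\theta$ the $\xi_k$ are independent with distribution $\eee^{\theta z-K(\theta)}\mmp\{\xi\in\dd z\}$. Then $W_n:=\tau(t-S_n)$ has mean $0$ and variance $nK''(\theta)$. If $x\in\cY$ lies on the same side of $1/\mu$ as $y$, then
\begin{equation}\label{eq:tilt}
\ell_n=tG(x)+r_n,\qquad \eee^{-r_n}=\me_\theta\big[\eee^{-|\theta|W_n};\,\mathcal A_n\big],
\end{equation}
where $\mathcal A_n=\{W_n\ge0\}$ if $\tau=1$ and $\mathcal A_n=\{W_n>0\}$ if $\tau=-1$. By (A1), uniformly for $x$ in compact subsets of $\cY$,
\begin{equation}\label{eq:BR}
r_n=\tfrac12\log(tV(x))+\theta\delta_n+o(1).
\end{equation}
Here $\delta_n=0$ if $h=0$. If $\xi\in z_0+h\mz$ with $h>0$, then $\delta_n+h/2\in(0,h]$ is the distance from $t$ to the next point of $nz_0+h\mz$.

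If $d>0$, then $nz_0$ modulo $h$ runs cyclically through the multiples of $d$. By our convention on $t$, the sequence $(\delta_n)$ is then periodic with mean zero, and it vanishes if $h=d$. If $d=0<h$, then $z_0/h$ is irrational and Weyl's equidistribution theorem applies. In all cases
\begin{equation}\label{eq:average}
\lim_{k\to\infty}\ \sup_{t,\,n}\ k^{-1}|\delta_{n+1}+\ldots+\delta_{n+k}|=0.
\end{equation}

Chernoff's bound with parameter $\theta(y)$ gives $\sum_{n\notin\cN}P_n=O(\eee^{-ct})$. Therefore
\begin{equation}\label{eq:reduce}
-\log\mmp\{\hat N(t)=m\}=\sum_{n\in\cN}\ell_n-\log Z+O(\eee^{-ct}).
\end{equation}

\subsection{Proof of Proposition \ref{prop:Z}}

Put $o_n:=p_n/(1-p_n)\in[0,\infty]$. This sequence is nonincreasing, and $0<o_m<\infty$. A partition $\lambda$ with at most $m$ parts corresponds to a pair of finite sets of equal size: the set $\mathcal P$ of $n>m$ with $\hat S_n\le t$, and the set $\mathcal H$ of $n\le m$ with $\hat S_n>t$. We have $|\lambda|=\sum_{n\in\mathcal P\cup\mathcal H}|n-m-1/2|$ and
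$$Z=\sum_\lambda Z_\lambda,\qquad Z_\lambda:=\prod_{n\in\mathcal P}\frac{o_n}{o_m}\prod_{n\in\mathcal H}\frac{o_m}{o_n}.$$
The conditional probability of $\lambda$ is $Z_\lambda/Z$. The empty partition gives $Z\ge1$.

We claim that
\begin{equation}\label{eq:odds}
o_n/o_m\le C\eee^{-c(n-m)}\ \ (n>m),\qquad o_m/o_n\le C\eee^{-c(m-n)}\ \ (n\le m).
\end{equation}
Fix a small $\delta>0$. For $|n-m|\le\delta t$, relations \eqref{eq:tilt} and \eqref{eq:BR} give $\log o_n=-\tau(tG(x)+\frac12\log t)+O(1)$. Since $\tau G'(x)=|K(\theta(x))|\ge c$, the claim follows for these $n$. By monotonicity it extends, with a smaller $c$, to $n\le C_0t$ for any fixed $C_0$. For $n>C_0t$ with $C_0$ large, it follows from $p_n\le\eee^{t+nK(-1)}$ and $\log o_m=O(t)$.

By \eqref{eq:odds},
\begin{equation}\label{eq:tight}
\sum_\lambda Z_\lambda\,\eee^{c|\lambda|/2}\le\prod_{j\ge0}\big(1+C\eee^{-cj/2}\big)^2<\infty,
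\end{equation}
whence $Z=O(1)$. If $h=d$, then $\delta_n=0$, and \eqref{eq:BR} gives $o_n/o_m\sim q^{n-m}$ for fixed $n-m$. Thus $Z_\lambda\sim q^{|\lambda|}$ for each $\lambda$. Together with \eqref{eq:tight} and Euler's formula $\sum_\lambda q^{|\lambda|}=1/\cE(q)$, this proves the remaining claims. \qed

\subsection{Proof of Theorem \ref{thm:three}}

The difficulty lies with the indices $n$ close to $t/\mu$, where \eqref{eq:BR} is not available and the tilted variance may be unbounded. Fix a small $\delta_0>0$ and let $\theta$ range between $0$ and $\theta(1/\mu+\tau\delta_0)$. For these $\theta$ and all large $n$,
\begin{equation}\label{eq:half}
\mmp_\theta\{\tau(nK'(\theta)-S_n)>0\}\ge c_0>0.
\end{equation}
For $\tau=-1$ this follows from the Berry--Esseen inequality. For $\tau=1$ choose $\epsilon>0$ with $\mmp\{\xi\le\mu-2\epsilon\}>0$, and take $\delta_0$ so small that $K'(\theta)\ge\mu-\epsilon$. The probability in \eqref{eq:half} is at least
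$$\mmp_\theta\{S_{n-1}<(n-1)K'(\theta)+\epsilon\}\ \mmp_\theta\{\xi\le\mu-2\epsilon\}.$$
The first factor is bounded below by Feige's inequality (A2), applied to $\xi_k/\mu$. The second is at least $\mmp\{\xi\le\mu-2\epsilon\}$ because $\theta\le0$.

Put
$$s_n:=|\theta|(nK''(\theta))^{1/2},\qquad L(\theta):=|\theta|\,\me_\theta|\xi-K'(\theta)|^3/K''(\theta).$$

\begin{lemma}\label{lem:near}
If $0<\tau(x-1/\mu)\le\delta_0$, then $|r_n-\log^+s_n|\le C(1+\min(L(\theta),s_n))$.
\end{lemma}

\begin{proof}
Write $s=s_n$, $L=L(\theta)$ and $X=|\theta|W_n$. By the Berry--Esseen inequality, the $\mmp_\theta$-probability that $X$ lies in a given interval differs by at most $2L/s$ from the corresponding probability for the centered normal distribution of variance $s^2$.

Decomposing $[0,\infty)$ into unit intervals gives $\eee^{-r_n}\le\min(1,4(1+L)/s)$. Hence $r_n\ge\log^+s-\min(\log(4+4L),s)$.

For the upper bound on $r_n$, put $w:=20(1+L)$. If $s\ge w$, then
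$$\mmp_\theta\{0<X\le w\}\ge(\phi(1)w-2L)/s\ge1/s,$$
so $r_n\le\log s+w$, and $\min(L,s)=L$. If $s<w$, then \eqref{eq:half} and Chebyshev's inequality give $\mmp_\theta\{0<X\le s(2/c_0)^{1/2}\}\ge c_0/2$. Hence $r_n\le C(1+s)$, and $s\le20(1+\min(L,s))$.
\end{proof}

The error in Lemma \ref{lem:near} need not be bounded, but it is small on average.

\begin{lemma}\label{lem:sum}
For $\delta\le\delta_0$ put $\Delta_\delta:=\{x:0<\tau(x-1/\mu)\le\delta\}$. Then
$$\lim_{\delta\to0+}\limsup_{t\to\infty}\bigg|\frac1t\sum_{n/t\in\Delta_\delta}r_n-\frac12\int_{\Delta_\delta}\log^+(tV(x))\dd x\bigg|=0.$$
\end{lemma}

\begin{proof}
If $\tau=-1$, then $L$ is bounded, and both $\log^+s_n$ and $\frac12\log^+(tV(x))$ are within $O(1)$ of the monotone function $\frac12\log^+(t\theta(x)^2)$. The claim follows from Lemma \ref{lem:near}.

Let $\tau=1$. Write $\zeta=|\theta|$ and $M_j(\zeta):=\me[\xi^j\eee^{-\zeta\xi}]$. On $\Delta_{\delta_0}$ the variance $K''$ is bounded away from $0$, and $K'\le\mu$. Hence
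\begin{equation}\label{eq:moments}
K''(-\zeta)\asymp M_2(\zeta),\qquad c\le M_2(\zeta)\le\mu/\zeta,\qquad\frac{\dd x}{\dd\zeta}=\frac{K''}{(K')^2}\asymp M_2(\zeta).
\end{equation}
Also $L(-\zeta)\le C\tilde L(\zeta)$, where $\tilde L(\zeta):=\zeta M_3(\zeta)/M_2(\zeta)$.

We first sum the errors in Lemma \ref{lem:near}. Put $\zeta_n:=|\theta(n/t)|$, which increases with $n$. If $\zeta_n\le1/t$, then $s_n^2\le Cn\zeta_n\le C$, and these indices contribute $O(\delta t+1)$.

If $\zeta\ge1/t$, splitting $M_3$ at $\xi=4\zeta^{-1}\log t$ gives $M_3\le4\zeta^{-1}M_2\log t+C$, so that $\tilde L(\zeta)\le C\log t$. Apart from the first index in $t\Delta_\delta$, only $O(\log t)$ indices satisfy both $\zeta_n>1/t$ and $\zeta_{n-1}<\zeta_n/2$. These indices and the first one contribute $O(\log^2t)$.

For every other index, $\tilde L(\zeta_n)\le2\tilde L(\zeta)$ for $\zeta\in[\zeta_{n-1},\zeta_n]$, because $M_3/M_2$ is nonincreasing by the Cauchy--Schwarz inequality. By \eqref{eq:moments}, these indices contribute at most
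$$C(\delta t+1)+Ct\int_{\Delta_\delta}\tilde L(|\theta(x)|)\dd x\le C(\delta t+1)+Ct\int_0^{|\theta(1/\mu+\delta)|}\zeta M_3(\zeta)\dd\zeta.$$
The last integral tends to $0$ with $\delta$, since $\int_0^\infty\zeta M_3(\zeta)\dd\zeta=\mu<\infty$.

It remains to compare the sum of $\log^+s_n$ with the integral. Both $\log^+s_n$ and $\frac12\log^+(tV(x))$ are within $O(1)$ of $F(x):=\frac12\log^+(t\zeta^2M_2(\zeta))$. By \eqref{eq:moments}, $F$ vanishes for $\zeta\le1/(\mu t)$. For larger $\zeta$, the functions $\log\zeta$ and $\log M_2(\zeta)$ are monotone and $O(\log t)$. Thus $F$ has total variation $O(\log t)$, and its Riemann sum differs from $t\int_{\Delta_\delta}F(x)\dd x$ by $O(\log t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
By \eqref{eq:reduce} and Proposition \ref{prop:Z}, it suffices to evaluate $\sum_{n\in\cN}\ell_n$.

Consider first the indices with $\tau(x-1/\mu)\le0$. By \eqref{eq:half} with $\theta=0$ and monotonicity in $n$, we have $P_n\ge c_0$. For each $\epsilon>0$, the sum of $1-P_n$ over $\tau(x-1/\mu)\le-\epsilon$ is $o(t)$, by the law of large numbers if $\tau=1$ and by Chernoff's bound if $\tau=-1$. Hence these indices contribute $o(t)$.

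For the other indices use \eqref{eq:tilt}. Since $G'$ is monotone and bounded on $\Delta$ and $G(1/\mu)=0$, the midpoint rule gives
$$\sum_{n/t\in\Delta}tG(n/t)=t^2\int_\Delta G(x)\dd x+O(1).$$
For fixed $\delta$, relations \eqref{eq:BR} and \eqref{eq:average} and the continuity of $\theta(\cdot)$ give
$$\sum_{n/t\in\Delta\setminus\Delta_\delta}r_n=\frac t2\int_{\Delta\setminus\Delta_\delta}\log^+(tV(x))\dd x+o(t).$$
Letting $\delta\to0+$ and using Lemma \ref{lem:sum} proves \eqref{eq:three}. Equivalently,
\begin{equation}\label{eq:R}
R(t)=\frac t2\int_\Delta\max(\log V(x),-\log t)\dd x+o(t).
\end{equation}

The function $V$ is positive and bounded on $\Delta$. Thus $R(t)=o(t\log t)$ by dominated convergence, and the integral in \eqref{eq:R} decreases to $\int_\Delta\log V(x)\dd x\in[-\infty,\infty)$.

If $\tau=-1$, then $V(x)\asymp(x-1/\mu)^2$ and this limit is finite. Let $\tau=1$. By \eqref{eq:moments}, $c\zeta^2\le V\le C\zeta$ near $1/\mu$. So the limit is finite if, and only if,
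$$\int_0^1\log(1/\zeta)M_2(\zeta)\dd\zeta=\me\Big[\xi^2\int_0^1\log(1/\zeta)\eee^{-\zeta\xi}\dd\zeta\Big]<\infty.$$
The inner integral is asymptotic to $\xi^{-1}\log\xi$ for large $\xi$, so this is equivalent to $\me[\xi\log^+\xi]<\infty$. Parts (a) and (b) follow.
\end{proof}

\subsection{Proof of Proposition \ref{prop:optimal}}

Let $\nu_0$ be the Poisson distribution of mean $1$, and put
$$\nu_k:=(1-\epsilon_k)\nu_{k-1}+\epsilon_k\upsilon_k,$$
where $\upsilon_k$ is uniform on $\{1-2^{-k},1+2^{-k}\}$, $\epsilon_k>0$ and $\sum_k\epsilon_k\le1/2$. The sequence converges in total variation to a nonlattice distribution $\nu_\infty$. All these distributions are mixtures of $\nu_0$, with weight at least $1/2$, and a distribution on $[0,2]$ of mean $1$. Every such mixture $\nu$ has $\mu=1$, $a=0$ and $A=B=\infty$.

Let $D_\nu(t)$ be the remainder in \eqref{eq:linear} computed with $\omega(\theta)=\theta$, whether or not $\nu$ is lattice. For fixed $t$, it is continuous in total variation on this class of mixtures. Indeed, each $p_n$ is continuous, $p_n\le\eee^{t-cn}$, and $K$ and its derivatives vary continuously, uniformly on compact sets.

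For $\nu_k$ we have $h=d=2^{-k}$. By Theorem \ref{thm:three}(a), along $t\in2^{-k}(\mz+1/2)$ the ratio $D_{\nu_k}(t)/t$ converges to the integral, between $1$ and $b$, of the positive function $\log(\omega(\theta(x))/\theta(x))$. Having chosen $\epsilon_1,\ldots,\epsilon_k$, we can therefore choose $t_k\ge k$ with $D_{\nu_k}(t_k)>k\,t_kr(t_k)$. We then require the subsequent weights to be so small that the same inequality holds for $\nu_\infty$. This distribution has the desired properties. \qed

\subsection{Proof of Theorem \ref{thm:all}}

Put $\varepsilon:=t^{-1/2}$ and
$$v:=\frac{\tau(n-t/\mu)}{\gamma t^{1/2}},\qquad u:=\tau(x-1/\mu)=\gamma\varepsilon v.$$
Since all moments are finite, $K$, $\theta(\cdot)$ and $G$ are $C^\infty$ up to $\theta=0$ and $x=1/\mu$, from the side of $\Delta$. Moreover, for $x\in\Delta$,
\begin{equation}\label{eq:scaling}
tG(x)=v^2\alpha_1(\varepsilon v),\qquad s_n=v\,\alpha_2(\varepsilon v),
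\end{equation}
where $\alpha_1,\alpha_2$ are smooth and positive, $\alpha_1(0)=1/2$ and $\alpha_2(0)=1$. Below, $Q>0$ is arbitrary, and the number $N$ of terms in each expansion is chosen large in terms of $Q$.

\medskip\noindent{\sc Step 1: an expansion under the tilted measure.}
Let $\chi_\theta$ be the characteristic function of $\tau(K'(\theta)-\xi)$ under $\mmp_\theta$, and put $\Omega(z):=z/\omega(z)$. Define polynomials $\pi_k(\theta,\cdot)$ by the formal expansion
\begin{equation}\label{eq:formal}
\chi_\theta\Big(\frac w{\sqrt{nK''}}\Big)^n\,\Omega\Big(|\theta|+\frac{\ii w}{\sqrt{nK''}}\Big)=\sum_{k\ge0}n^{-k/2}\int_\mr\eee^{\ii wz}\pi_k(\theta,z)\phi(z)\dd z.
\end{equation}
Then $\pi_0=\Omega(|\theta|)$, the polynomial $\pi_k$ has the parity of $k$, and its coefficients are smooth in $\theta$ up to $0$. We claim that, uniformly for $v\ge1$ and $x$ between $1/\mu$ and a compact subset of $\cY$,
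\begin{equation}\label{eq:edge}
\eee^{-r_n}=\sum_{k<N}n^{-k/2}\int_0^\infty\eee^{-s_nz}\pi_k(\theta,z)\phi(z)\dd z+O(n^{-N/2}).
\end{equation}

For $\theta$ in the relevant compact set and every $T_0>0$,
$$1-|\chi_\theta(w)|^2=\me_\theta[1-\cos w(\xi_1-\xi_2)]\ge c(T_0)\big(1-|\chi_0(w)|^2-4\mmp\{\xi>T_0\}\big).$$
So any bound on $|\chi_0|$ away from $1$ is inherited by $|\chi_\theta|$, uniformly in $\theta$.

Under Cram\'er's condition, $\Omega=1$ and the $\pi_k$ are the Edgeworth polynomials. By (A3), the distribution function of $W_n/\sqrt{nK''}$ has an Edgeworth expansion that is uniform in $\theta$. Integration by parts in \eqref{eq:tilt} gives \eqref{eq:edge}.

If $h=d>0$, then $W_n\in d(\mz+1/2)$. Fourier inversion and summation of a geometric series give
$$\eee^{-r_n}=\frac1{2\pi}\int_{-\pi/d}^{\pi/d}\frac{\chi_\theta(w)^n}{\omega(|\theta|+\ii w)}\dd w.$$
On this interval $|\chi_\theta(w)|\le\eee^{-cw^2}$ and $|\omega(|\theta|+\ii w)|\ge|\theta|\ge cn^{-1/2}$. Hence the range $|w|>n^{-1/2}\log n$ contributes less than any power of $1/n$. In the remaining range, rescale $w$ by $\sqrt{nK''}$ and use \eqref{eq:formal} as a Taylor expansion. The remainder is $O(n^{-N/2}\eee^{-w^2/4})$, and it is integrated against $1/(s_n+\ii w)$ with $s_n\ge c$. Since $1/(s_n+\ii w)=\int_0^\infty\eee^{-(s_n+\ii w)z}\dd z$, we obtain \eqref{eq:edge} again.

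\medskip\noindent{\sc Step 2: the outer zone.}
Fix $\delta\in(0,1/10)$, put $T:=t^\delta$, and let $v\ge T$. Repeated integration by parts expands the $k$th integral in \eqref{eq:edge} as $\sum_j(\pi_k\phi)^{(j)}(0)\,s_n^{-j-1}$, with a remainder of the order of the first omitted power of $s_n\asymp v$. By parity, only the terms with $j+k$ even are present. Also $n^{-k/2}s_n^{-j}=n^{-(j+k)/2}|\theta|^{-j}(K'')^{-j/2}$. Taking logarithms, we get
\begin{equation}\label{eq:outer}
\ell_n=tG(x)+\tfrac12\log t+\sum_{k=0}^Nt^{-k}g_k(x)+O(t^{-Q}),\qquad v\ge T.
\end{equation}
Here $g_0=\frac12\log V$, and the functions $g_0-\log u$ and $u^{2k}g_k$, $k\ge1$, are smooth up to $u=0$.

By \eqref{eq:formal}, this is the usual Laplace expansion of $\int\chi_\theta(w)^n\dd w/\omega(|\theta|+\ii w)$. Its relative correction of order $1/n$ is
$$\frac{K^{(4)}}{8(K'')^2}-\frac{5(K''')^2}{24(K'')^3}+\frac{\omega\,(1/\omega)'K'''}{2(K'')^2}-\frac{\omega\,(1/\omega)''}{2K''}.$$
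Since $\omega''=h^2\omega/4$, the function $g_1$ is indeed given by \eqref{eq:g1}.

\medskip\noindent{\sc Step 3: the inner zone.}
We claim that there are polynomials $B_k$ such that, for $|v|\le2t^{1/10}$,
\begin{equation}\label{eq:P}
P_n=\bar\Phi(v)+\phi(v)\sum_{k=1}^{N-1}\varepsilon^kB_k(v)+O\big(\varepsilon^N(1+|v|)^{4N}\bar\Phi(v)\big).
\end{equation}
For $v\le2$, the function $\bar\Phi(v)$ is bounded below, and we use the untilted Edgeworth expansion (A3). In it we substitute
$$n=\frac t\mu(1+\tau\mu\gamma\varepsilon v),\qquad\frac{t-\mu n}{\sigma\sqrt n}=-\tau v(1+\tau\mu\gamma\varepsilon v)^{-1/2}$$
and expand in $\varepsilon$. This gives \eqref{eq:P} with $\deg B_k\le3k-1$ and
\begin{equation}\label{eq:B1}
\gamma B_1(v)=\tau\big(\beta_1v^2/2-\beta_2(v^2-1)/6\big).
\end{equation}

For $v\ge1$, insert \eqref{eq:scaling} and \eqref{eq:edge} into \eqref{eq:tilt}. Regard the main term as a function of $\varepsilon$ with $v$ frozen. As $\varepsilon v^3$ is bounded, its $N$th derivative is $O(v^{3N}\eee^{-v^2/2})=O(v^{4N}\bar\Phi(v))$. The remainder in \eqref{eq:edge} contributes $O(\varepsilon^Nv\bar\Phi(v))$. Because $\eee^{-v^2/2-vz}\phi(z)=\phi(v+z)$, each Taylor coefficient is a combination of $\bar\Phi(v)$ and $\phi(v)$ with polynomial coefficients.

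The two expansions are both valid for $v\in[1,2]$, where the admissible values of $v$ become dense. Hence their coefficients agree on $[1,2]$ and, being entire functions, everywhere. This proves \eqref{eq:P}.

Put $H:=\phi/\bar\Phi=f_0'$. Since $\varepsilon(1+|v|)^4=O(t^{-1/10})$, we may take logarithms in \eqref{eq:P}:
\begin{equation}\label{eq:inner}
\ell_n=\sum_{k=0}^N\varepsilon^kf_k(v)+O(t^{-Q}),\qquad|v|\le2t^{1/10}.
\end{equation}
Here $f_1=-HB_1$, and each $f_k$, $k\ge1$, is $H$ times a polynomial in $v$ and $H$. All $f_k$ and their derivatives decay faster than any power as $v\to-\infty$. As $v\to+\infty$,
\begin{equation}\label{eq:mills}
f_0(v)=v^2/2+\log(v\sqrt{2\pi})+v^{-2}+\ldots,\qquad H(v)=v+v^{-1}-2v^{-3}+\ldots
\end{equation}
Consequently each $f_k$, $k\ge1$, has an expansion in decreasing integer powers of $v$, which may be differentiated termwise.

For $v<-t^{1/10}$, the moment bound $\me|S_n-\mu n|^p=O(n^{p/2})$ and Markov's inequality give $\ell_n=O(|v|^{-p})$ for every $p$. These indices contribute $O(t^{-Q})$ in total.

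\medskip\noindent{\sc Step 4: summation.}
Let $\Psi$ be a smooth function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Write $\sum_{n\in\cN}\ell_n=\Sigma_1+\Sigma_2$, where the terms of $\Sigma_1$ carry the weights $\Psi(v/T)$ and those of $\Sigma_2$ the weights $1-\Psi(v/T)$. Insert \eqref{eq:inner} into $\Sigma_1$ and \eqref{eq:outer} into $\Sigma_2$.

The resulting summands are smooth functions of the real variable $n$. Their $p$th derivatives are $O(t^{C-p/2})$ with $C$ independent of $p$. So the Euler--Maclaurin formula in its midpoint form applies to any order, with boundary terms only at $m+1/2$. If $F_t(x)$ denotes the main term in \eqref{eq:outer}, then
\begin{align*}
\Sigma_1&=\gamma\sum_{k=0}^Nt^{(1-k)/2}\int_\mr\Psi(v/T)f_k(v)\dd v+O(t^{-Q+1}),\\
\Sigma_2&=t\int_\Delta\Big(1-\Psi\Big(\frac u{\gamma\varepsilon T}\Big)\Big)F_t(x)\dd x+E(t,y)+O(t^{-Q+1}).
\end{align*}
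The boundary term $E(t,y)$ is a polynomial in $1/t$ with coefficients smooth in $y$. Its constant term is $-\tau G'(y)/24=\frac1{24}\log q$.

Let $\fp\int f_k$ be the constant term in the expansion of $\int_{-\infty}^zf_k(v)\dd v$ as $z\to\infty$. Let $\varrho_k^{\rm in}$ be the coefficient of $1/v$ in $\gamma f_k$, and $\varrho_k^{\rm out}$ the coefficient of $1/u$ in $g_k$. In particular, $\varrho_0^{\rm out}=0$.

The smooth cutoff is the average of the sharp cutoffs at $v=sT$ with respect to $-\Psi'(s)\dd s$. Expand the integrals with sharp cutoffs, using the behavior of $f_k$ at $+\infty$ and that of $G$ and $g_k$ at $u=0$, and then average. With $c_\Psi:=-\int\Psi'(s)\log s\,\dd s$, we obtain
\begin{multline}\label{eq:matched}
\sum_{n\in\cN}\ell_n=t^2\int_\Delta G+\frac{|\Delta|}2\,t\log t+\sum_{k=0}^Nt^{1-k}\Big(\fp\int_\Delta g_k+\varrho_k^{\rm out}\log\frac{t^{1/2}}\gamma\Big)\\+\gamma\sum_{k=0}^Nt^{(1-k)/2}\fp\int f_k+E(t,y)+D_\delta(t)+O(t^{-Q+1}),
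\end{multline}
where
$$D_\delta(t)=(\delta\log t+c_\Psi)\sum_{k=0}^N\big(\varrho_k^{\rm in}t^{(1-k)/2}-\varrho_k^{\rm out}t^{1-k}\big)+D^*_\delta(t).$$
Here $D^*_\delta$ is a finite linear combination of functions $t^{i/2+j\delta}(\log t)^l$ with integers $i$, $j\ne0$ and $l\in\{0,1\}$. Its coefficients do not depend on $y$.

Apart from $D_\delta$ and the remainder, nothing in \eqref{eq:matched} depends on $\delta$. Choose $\delta_1,\delta_2\in(0,1/10)$ such that $1,\delta_1,\delta_2$ are rationally independent, and use the same $N$ for both. Then $D_{\delta_1}(t)-D_{\delta_2}(t)=O(t^{-Q+1})$. The exponents $i/2+j\delta_1$ and $i/2+j\delta_2$ with $j\ne0$, and the exponents $i/2$, form three disjoint sets. Therefore every term of $D_{\delta_1}$ with exponent greater than $-Q+1$ has coefficient zero. This has two consequences: $D_{\delta_1}(t)=O(t^{-Q+2})$, and $\varrho_1^{\rm out}=\varrho_1^{\rm in}$.

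We now compute the first coefficients. By \eqref{eq:mills}, $\fp\int f_0=J_0$ and $\fp\int vf_0=J_1$. Since $H=f_0'$, integration by parts gives
$$\fp\int H=\tfrac12\log2\pi,\qquad\fp\int v^2H=1-2J_1.$$
Hence, by \eqref{eq:B1} and \eqref{eq:mills},
$$\gamma\,\fp\int f_1=-\tau\Big(\Big(\frac{\beta_1}2-\frac{\beta_2}6\Big)(1-2J_1)+\frac{\beta_2}{12}\log2\pi\Big),\qquad\varrho_1^{\rm in}=\tau\Big(\beta_1-\frac{\beta_2}2\Big)=\varrho.$$
Since $Q$ is arbitrary, $\sum_{n\in\cN}\ell_n$ has an expansion of the form \eqref{eq:all}, with constant term $c_0(y)-\log\cE(q)$.

\medskip\noindent{\sc Step 5: the factor $Z$.}
By \eqref{eq:tight}, the partitions with $|\lambda|>\log^2t$ contribute $O(t^{-Q})$ to $Z$. The other partitions involve only indices $n=m+1/2+j$ with $|j|\le\log^2t$. For these, $\log o_n=-\tau\ell_n+O(\eee^{-ct})$. Taylor expansion of \eqref{eq:outer} at $y$ gives
$$\log o_n=\mathrm{const}+j\log q+\sum_{k=1}^Nt^{-k}U_k(j,y)+O(t^{-Q}).$$
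The constant does not depend on $j$, and the $U_k$ are polynomials in $j$ with coefficients smooth in $y$. The constant cancels from $Z_\lambda$ because $\mathcal P$ and $\mathcal H$ have the same size. Therefore
$$Z_\lambda=q^{|\lambda|}\Big(1+\sum_{k=1}^Nt^{-k}z_k(\lambda,y)+O(t^{-Q+1})\Big),$$
where $z_k$ is continuous in $y$ and bounded by a polynomial in $|\lambda|$.

Summing over $\lambda$ shows that $-\log Z$ has a complete expansion in powers of $1/t$, with continuous coefficients and constant term $\log\cE(q)$. In view of \eqref{eq:reduce}, the proof of Theorem \ref{thm:all} is complete. \qed

\subsection{Proof of Theorem \ref{thm:regular}}

We tilt the indicators, as in the proof of Theorem 1 in \cite{BIM}, but with a parameter that tends to $-\infty$. Put $\eta:=\mu^{-1}t\,\mmp\{\xi>t\}$, so that $\eta\to0$ and $\log\eta=O(\log t)$, and put
$$\psi_t(s):=\log\me\big[(\eta\eee^s)^{\hat N(t)}\big]=\sum_{n\ge1}\log(1-p_n+\eta\eee^sp_n).$$
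We claim that, for each $s\in\mr$,
\begin{equation}\label{eq:psi}
\lim_{t\to\infty}\big(\mu t^{-1}\psi_t(s)-\log\eta\big)=f(s).
\end{equation}

Fix $\kappa\in(\max(1/\alpha,1/2),1)$. Each summand lies between $s+\log\eta$ and $0$, so the indices with $|n-t/\mu|\le t^\kappa$ contribute $o(t)$.

For $n>t/\mu+t^\kappa$, the Marcinkiewicz--Zygmund law of large numbers gives $p_n\le1/2$, so the summand is $O(p_n)$. These indices also contribute $o(t)$. Indeed, $\sum_{n>t/\mu}p_n=o(t)$ because $t^{-1}\#\{n:S_n\le t\}\to1/\mu$ in $L^1$.

For $n<t/\mu-t^\kappa$ put $z=\mu n/t$. By (A4), uniformly in these $n$,
$$p_n\to1,\qquad\frac{1-p_n}\eta\sim z\,\frac{\mmp\{\xi>(1-z)t\}}{\mmp\{\xi>t\}}.$$
Thus the summand minus $\log\eta$ converges to $\log(\eee^s+z(1-z)^{-\alpha})$, uniformly for $z$ bounded away from $1$. By Potter's bounds it is $O(1+|\log(1-z)|)$ throughout. This proves \eqref{eq:psi}.

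By convexity, the convergence in \eqref{eq:psi} is locally uniform, and so is that of the derivatives. The function $f'$ increases strictly from $0$ to $1$. Hence the solution $s_t$ of $\psi_t'(s)=m$ stays bounded, and $f'(s_t)=b+o(1)$.

Let $\tilde\mmp$ be the measure with density proportional to $(\eta\eee^{s_t})^{\hat N(t)}$. Under $\tilde\mmp$ the events $\{\hat S_n\le t\}$ are independent and $\hat N(t)$ has mean $m$. For $z\in[1/4,1/2]$ their probabilities are bounded away from $0$ and $1$, so the variance of $\hat N(t)$ is of order $t$. By (A5), $\log\tilde\mmp\{\hat N(t)=m\}=O(\log t)$. Consequently,
\begin{align*}
-\log\mmp\{\hat N(t)=m\}&=m(s_t+\log\eta)-\psi_t(s_t)+O(\log t)\\&=\frac t\mu\big((b-1)\log\eta+bs_t-f(s_t)\big)+o(t).
\end{align*}
Since $bs_t-f(s_t)=\sup_s(bs-f(s))+o(1)$, the theorem follows. \qed

\section{Appendix}

We collect the published results used above.

\medskip\noindent{\bf(A1)} {\it The Bahadur--Rao theorem in Petrov's uniform form} \cite{BR,Petrov65}. Let $t/n$ stay in a compact subset of $(\mu,A)$ and let $K'(\theta)=t/n$. Then, uniformly as $n\to\infty$,
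$$\mmp\{S_n>t\}\sim\frac{\eee^{-\theta t+nK(\theta)}}{\sqrt{2\pi nK''(\theta)}}\times\begin{cases}1/\theta,&h=0,\\ h\eee^{-\theta(t'-t)}/(1-\eee^{-h\theta}),&h>0,\end{cases}$$
where $t'$ is the first point of $nz_0+h\mz$ exceeding $t$. The theorem does not require the steps to be nonnegative. Applied to $-\xi$, it gives the corresponding formula for $\mmp\{S_n\le t\}$ on compact subsets of $(a,\mu)$. The two formulas together are \eqref{eq:BR}.

\medskip\noindent{\bf(A2)} {\it Feige's inequality} \cite{Feige}. If $X$ is a sum of independent nonnegative random variables with means at most $1$, then $\mmp\{X<\me[X]+\epsilon\}\ge\min(\epsilon/(1+\epsilon),1/13)$ for every $\epsilon>0$.

\medskip\noindent{\bf(A3)} {\it Edgeworth expansions} \cite[Chapter VI, \S3]{Petrov75}. Consider independent identically distributed summands with all moments finite that satisfy Cram\'er's condition. For every $N$, uniformly in $z$, the distribution function of the standardized sum of $n$ terms equals
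$$1-\bar\Phi(z)+\phi(z)\sum_{k=1}^{N-1}n^{-k/2}A_k(z)+O(n^{-N/2}).$$
Here $A_k$ is a polynomial of degree at most $3k-1$, and $A_1(z)=-\kappa_3(z^2-1)/(6\sigma^3)$. The remainder is uniform over families of distributions whose moments are bounded, whose variances are bounded away from $0$, and whose characteristic functions are uniformly bounded away from $1$ in modulus outside each neighborhood of $0$. For a lattice distribution, an expansion of the same form and with the same $A_1$ holds at the midpoints between consecutive lattice points.

\medskip\noindent{\bf(A4)} {\it One big jump} \cite{BB,DDS}. Under the assumption of Theorem \ref{thm:regular}, for every $\kappa>\max(1/\alpha,1/2)$ and $C>0$, we have $\mmp\{S_n-\mu n>z\}\sim n\mmp\{\xi>z\}$ as $z\to\infty$, uniformly in $n\le Cz^{1/\kappa}$.

\medskip\noindent{\bf(A5)} {\it Local limit theorem} \cite[Appendix]{BIM}. If $Y$ is a sum of independent Bernoulli random variables with finite mean, then $\mmp\{Y=\lfloor\me[Y]\rfloor\}\sim(2\pi{\rm Var}[Y])^{-1/2}$ as ${\rm Var}[Y]\to\infty$.

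\end{document}
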